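\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[lem]{Example}
\newtheorem{rem}[lem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fl}{\mathbb{F}_\ell}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fp}{\mathfrak{p}}

\title[Homology of Chevalley groups over curves]{The failure of rigidity for the homology of Chevalley groups over affine curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Group homology, $K$-theory, rigidity, buildings}
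\subjclass{20G10, 19D55}

\begin{document}

\begin{abstract}
Let $G$ be a simple simply connected group and $C$ a smooth affine curve over an uncountable algebraically closed field $k$ of characteristic zero. We prove that for every prime $\ell$ the mod $\ell$ homology of $G(k[C])$ has dimension $|k|$ in some degree, unless $k[C]$ is $k[t]$ or $k[t,t^{-1}]$, or $G=\SL_2$ and $C$ is the projective line minus three points. In the excluded cases the Friedlander--Milnor conjecture implies that the homology is countable. With one further exception, the same non-vanishing theorem holds for cuspidal homology and for the quotient of the Bruhat--Tits building.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks for which affine curves $C$ the homology of a Chevalley group $G(k[C])$ can behave, in all degrees, as the $K$-theory of $k[C]$ does. We show that the polynomial ring and the Laurent polynomial ring are almost the only possibilities.

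Let $k$ be an uncountable algebraically closed field of characteristic zero and let $\ell$ be a prime. By Suslin's rigidity theorem (\cite{sus83}), the mod $\ell$ $K$-theory of $k[C]$ does not change under extensions of the algebraically closed ground field. Since $C$ is defined over a countable field, this $K$-theory is countable, and so is the stable homology $\Ho_\bullet(\SL(k[C]),\Fl)$.

For the simplest curves the unstable homology is known to follow the pattern of $K$-theory. Knudson (\cite{kn97}) for $\SL_n$, and Wendt (\cite{w14}) in general, proved that $\Ho_\bullet(G(k[t]),\Z)\cong \Ho_\bullet(G(k),\Z)$. Building on \cite{kn96}, Hutchinson (\cite{hut}) proved unstable versions of the fundamental theorem of $K$-theory. Over our field $k$ they read
\begin{align*}
\Ho_2(\SL_2(k[t,t^{-1}]),\Z)&\cong K_2(k)\oplus k^\times,\\
\Ho_3(\SL_2(k[t,t^{-1}]),\Z[\tfrac12])&\cong \bigl(K_3^{\mathrm{ind}}(k)\oplus\mathcal{P}(k)\bigr)\otimes\Z[\tfrac12],
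\end{align*}
where $\mathcal{P}(k)$ is the scissors congruence group. Each group on the right is the sum of a rational vector space and a countable group, as rigidity would predict.

In section \ref{sec:main} (Theorem \ref{thm:group}) we prove the following. Let $G$ be simple and simply connected of rank $r$, and let $C$ be a smooth affine curve with $s$ points at infinity. Suppose that $C$ is not $\PP^1$ minus one or two points, and, if $G=\SL_2$, that $C$ is not $\PP^1$ minus three points. Then for every prime $\ell$
\[
\dim \Ho_j(G(k[C]),\Fl)=|k|\quad\text{for some } j\leq \max(rs,2).
\]
Thus rigidity fails for all these groups, and their integral homology cannot be given in all degrees by formulas like those above. The Friedlander--Milnor conjecture (\cite{fm}, \cite{mil}) implies that the list of exceptions cannot be shortened (Proposition \ref{prop:sharp}).

The group $\Gamma=G(k[C])$ acts on a product $X$ of $s$ buildings. For $\SL_2$, Wendt (\cite{w18}) has calculated, away from $2$, the equivariant homology of the \emph{parabolic subcomplex} $P\subset X$. He calls $X/P$ the \emph{unknown quotient}, and its equivariant homology $\Ho^\Gamma_\bullet(X,P)$ is the analogue of cuspidal homology. For $\SL_2$ and odd $\ell$, his calculation already gives uncountable homology in positive genus, coming from $\mathrm{Pic}(C)$. The phenomenon studied here has a different source and is present in every genus. We prove (Theorem \ref{thm:main}) that for any prime field $F$ both
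\[
\Ho_\bullet^\Gamma(X,P;F)\quad\text{and}\quad \Ho_\bullet(\Gamma\backslash X,F)
\]
have dimension $|k|$, apart from the cases excluded above and the case of $\SL_2$ over a once-punctured elliptic curve. This is a converse to the theorems of Serre, Soul\'e and Takahashi (\cite{serre}, \cite{sou}, \cite{tak}), which produce contractible quotients. A quotient with large homology was computed by Wendt for $\mathrm{GL}_3$ over a once-punctured elliptic curve (\cite{w15}).

Those results rest on a classification of bundles, which is not available in general. Over a finite field one can instead count cells and use Harder's vanishing theorem (\cite{har}). Our substitute for counting is a comparison of fields of definition. The orbit of a generic chamber of $X$ depends on one more parameter than the orbit of any of its walls. If the homology were small, Suslin's method of universal homotopies (\cite{sus84}) would give a chain homotopy which introduces no new parameters, and we show that the two facts are incompatible. The stabilizers of cells are algebraic groups whose homology is unknown. Proposition \ref{prop:chain} allows us to avoid them, so that the theorems are unconditional.

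The argument does not in general identify the degree $j$, and it does not decide the Friedlander--Milnor conjecture itself; see Remark \ref{rem:fm}.

\subsection{Preliminaries and notation}
Throughout, $k$ is an uncountable algebraically closed field of characteristic zero and $G\subset \SL_N$ is a simple simply connected Chevalley group of rank $r$. We fix a maximal torus and a Borel subgroup $T\subset B=TU$, with Lie algebras $\ft\subset\fb\subset\fg$. The highest root is $\theta$, with root subgroup $U_\theta$ and root vector $e_\theta\in\fb$.

Let $\bar C$ be a connected smooth projective curve of genus $g$, and let $C=\bar C\setminus\{p_1,\dots,p_s\}$ with $s\geq1$. We put
\[
A=k[C],\qquad \Gamma=G(A),\qquad n=rs.
\]
The pair $(G,C)$ is called \emph{exceptional} in the following cases:
\begin{enumerate}
\item[(E1)] $g=0$ and $s\leq 2$;
\item[(E2)] $G=\SL_2$, $g=0$ and $s=3$;
\item[(E3)] $G=\SL_2$ and $g=s=1$.
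\end{enumerate}

Fix a countable algebraically closed field $k_0\subset k$ over which $\bar C$, the points $p_i$ and local parameters $t_i$ at the $p_i$ are defined. A \emph{small field} is an algebraically closed field $L$ with $k_0\subset L\subset k$ and of finite transcendence degree over $k_0$. Given finitely many $k$-points $x,y,\dots$ of $k_0$-varieties, $L\langle x,y,\dots\rangle$ is the least small field containing $L$ over which they are defined. An irreducible variety over a small field $L$ has $k$-points which are generic over $L$, and $\Aut(k/L)$ permutes these transitively.

\section{The product of buildings}\label{sec:build}

Let $X$ be the product of the Bruhat--Tits buildings of the groups $G(k((t_i)))$, $1\leq i\leq s$. It is a contractible complex of dimension $n$ whose cells are products of simplices. Cells of dimension $n$ are \emph{chambers}, and we call cells of dimension $n-1$ \emph{walls}. We use the following standard facts (see \cite{ab}, \cite{pr}).

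\begin{enumerate}
\item $\Gamma$ acts on $X$ preserving the types of cells. We orient the cells according to their types, so that the cellular chain groups $C_p(X)$ are permutation modules.
\item The cells of a given type are the $k$-points of an ind-projective variety over $k_0$, a product of partial affine flag varieties, and the face maps are morphisms. The ind-variety $\Ch$ of chambers is a directed union of irreducible projective $k_0$-varieties, the Schubert varieties. The chambers containing a wall $w$ form a projective line $\Pi(w)\subset\Ch$.
\item Let $\Gamma[m]$ be the set of elements of $\Gamma$ whose matrix entries have poles of order at most $m$. It is an affine variety defined over $k_0$. On these varieties multiplication, inversion and the action on cells are morphisms defined over $k_0$. If $\Omega\subset X$ is bounded, then $\{\gamma:\gamma\Omega\cap\Omega\neq\emptyset\}$ lies in some $\Gamma[m]$.
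\end{enumerate}
In particular, the stabilizer $\Gamma_\sigma$ of a cell is a linear algebraic group, and $\Aut(k/k_0)$ acts compatibly on $\Gamma$ and $X$.

\begin{lem}\label{lem:open}
Let $Y\subset\Ch$ be a Schubert variety and fix a type of wall. The chambers in $Y$ whose wall of this type has finite stabilizer form an open subset of $Y$, defined over $k_0$.
\end{lem}
\begin{proof}
For large $m$ these stabilizers are the fibres over $Y$ of a closed $k_0$-subvariety of $\Gamma[m]\times Y$. The fibre dimension is upper semicontinuous along the identity section.
\end{proof}

Let $P\subset X$ be the subcomplex of cells whose stabilizer contains a nontrivial torus. For $\SL_2$ this is the parabolic subcomplex of \cite{w18}.

\begin{lem}\label{lem:torus}
A cell $\sigma$ lies in $P$ if and only if there are $m\geq1$ and $1\neq\gamma\in\Gamma_\sigma$ such that the matrix $\prod_{a=-m}^{m}(\gamma-2^a)$ is zero.
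\end{lem}
\begin{proof}
A nontrivial cocharacter $\lambda$ of $\Gamma_\sigma$ defines a grading of $A^N$, and we take $\gamma=\lambda(2)$. Conversely, such a $\gamma$ has the form $\sum 2^a\epsilon_a$ with orthogonal idempotent matrices $\epsilon_a$. The Zariski closure of the group it generates is the torus $\{\sum u^a\epsilon_a:u\in k^\times\}$.
\end{proof}

Let $E_\bullet$ be the homogeneous standard resolution of $\Gamma$, so that $E_q=\Z[\Gamma^{q+1}]$, and put
\[
D_\bullet=(C_\bullet(X)\otimes E_\bullet)_\Gamma .
\]
Since $X$ is contractible, $D_\bullet$ calculates the homology of $\Gamma$. It has a basis consisting of the $\Gamma$-orbits $b=[\sigma;\gamma_0,\dots,\gamma_q]$. We define the \emph{field} of $b$ to be
\[
L(b)=k_0\langle\gamma_0^{-1}\sigma,\ \gamma_0^{-1}\gamma_1,\dots,\gamma_0^{-1}\gamma_q\rangle .
\]
It is unchanged when the $\gamma_i$ are permuted. It can only decrease when some $\gamma_i$ is omitted or $\sigma$ is replaced by a face. Hence for each small field $L$ the elements $b$ with $L(b)\subset L$ span a subcomplex $D_L$, and $D$ is the union of the $D_L$.

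\section{Parabolic bundles and generic chambers}\label{sec:bundles}

Let $\M$ be the stack over $k_0$ which classifies $G$-bundles $\mathcal{E}$ on $\bar C$ together with a Borel subalgebra $\fb_i$ in the fibre of $\ad\mathcal{E}$ at each $p_i$. We need the uniformization theorem (\cite{ds}, \cite{ls}, \cite{hei}) in the following form.

\begin{thm}\label{thm:unif}
$\M$ is a smooth connected algebraic stack, locally of finite type and with affine diagonal. Gluing at the points $p_i$ defines a morphism $\pi:\Ch\to\M$ over $k_0$, which identifies the $\Gamma$-orbits of chambers with the isomorphism classes in $\M(k)$.
\end{thm}

The types of walls are the pairs $(i,\alpha)$, where $1\leq i\leq s$ and $\alpha$ is either a simple root or the affine simple root $\alpha_0$. Let $\pi(c)=(\mathcal{E},\fb_1,\dots,\fb_s)$ and let $w$ be the wall of $c$ of type $(i,\alpha)$. An element $\xi$ of the Lie algebra of $\Gamma_w$ is a section of $\ad\mathcal{E}$ over $C$ which lies in the appropriate parahoric Lie algebra at each puncture. Explicitly, $\xi$ is regular at $p_j$ with value in $\fb_j$ for $j\neq i$, and at $p_i$ it satisfies the following condition.
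\begin{itemize}
\item If $\alpha\neq\alpha_0$, then $\xi$ is regular, with value in the parabolic subalgebra $\fp_\alpha\supset\fb_i$ of semisimple rank one attached to $\alpha$.
\item If $\alpha=\alpha_0$, then $\xi\in k\,t_i^{-1}e_\theta+\fb+t_i\fg[[t_i]]$ in a local trivialization for which $\fb_i=\fb$.
\end{itemize}

\begin{prop}\label{prop:walls}
If $(G,C)$ is not exceptional, then there is a wall of every type with finite stabilizer.
\end{prop}

\begin{proof}
We first record two facts about subalgebras in general position.

(a) \emph{A general conjugate of $\fb$ meets $\ft$ trivially. If $r\geq2$, so does a general conjugate of $\fp_\alpha$.} Indeed $T$ acts linearly on the big cell of the corresponding flag variety, with weights generating the root lattice, so a general point has finite stabilizer.

(b) \emph{If $r\geq2$, a general conjugate of $\fb$ meets $\ft+ke_\theta$ trivially.} Identify the open $B$-orbit of $G/B$ with $U$, so that $U_\theta$ acts by translation and $T$ by conjugation. The stabilizer of $u\in U$ in $TU_\theta$ injects into $T$. Since $U_\theta\subset[U,U]$, its image fixes the class of $u$ in $U/[U,U]$, and so is finite for general $u$.

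By symmetry it is enough to treat the types $(1,\alpha)$. By Theorem \ref{thm:unif} we need only choose $\mathcal{E}$ and the $\fb_j$ so that the conditions above force $\xi=0$.

Suppose that $g=0$. Then $s\geq3$, and either $r\geq2$ or $s\geq4$. Take $\mathcal{E}$ trivial and choose a coordinate $t$ with $p_1=0$ and $p_2=\infty$. If $\alpha\neq\alpha_0$, then $\xi$ is a constant in $\fp_\alpha\cap\fb_2\cap\dots\cap\fb_s$. We take $\fb_2\cap\fb_3=\ft$ and the other $\fb_j$ general, and $\xi=0$ by (a). If $\alpha=\alpha_0$, take $\fb_1=\fb$ and $\fb_2$ with $\fb_1\cap\fb_2=\ft$. Then
\[
\xi=\xi_0+a\,t^{-1}e_\theta,\qquad \xi_0\in\ft,\ a\in k .
\]
For $j\geq3$, evaluation at $p_j$ maps the space of such sections isomorphically to $\ft+ke_\theta$. If $r\geq 2$, a general $\fb_3$ forces $\xi=0$ by (b). If $r=1$, the space has dimension two, and general choices of $\fb_3$ and $\fb_4$ each lower the dimension by one.

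Suppose that $g\geq1$ and $(r,s)\neq(1,1)$. Let $\mathcal{E}$ be induced from a $T$-bundle for which the line bundle $\mathcal{L}_\beta$ attached to each root $\beta$ is nontrivial of degree zero. Then
\[
\ad\mathcal{E}=(\ft\otimes\mathcal{O})\oplus\bigoplus_\beta\mathcal{L}_\beta,\qquad \Ho^0(\bar C,\ad\mathcal{E})=\ft .
\]
Take all the $\fb_j$ general. If $\alpha\neq\alpha_0$, then $\xi=0$ by (a). If $\alpha=\alpha_0$, the $\ft$-component of $\xi$ has at most a single simple pole, so it is constant because $g\geq1$. The highest root vector of a general $\fb_1$ has nonzero $\ft$-component, since the conjugates of $e_\theta$ span $\fg$. Hence $\xi$ has no pole, and $\xi\in\ft\cap\fb_1=0$.

There remains the case $g\geq2$, $r=s=1$. For $\alpha=\alpha_0$ the preceding argument applies unchanged. For the other type take $\mathcal{E}$ stable, so that $\Ho^0(\bar C,\ad\mathcal{E})=0$.
\end{proof}

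We call a chamber $c$ \emph{generic} if $\pi(c)$ lies in every nonempty open substack of $\M$ defined over $k_0$.

\begin{lem}\label{lem:generic}
\begin{enumerate}
\item The generic chambers form a single nonempty orbit of the group $\Gamma\rtimes\Aut(k/k_0)$.
\item Let $Z\subset\Ch$ be an irreducible subvariety, defined over a small field $L$, which contains a generic chamber. Then every point of $Z$ which is generic over $L$ is a generic chamber.
\item If $(G,C)$ is not exceptional, every wall of a generic chamber has finite stabilizer.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose a smooth morphism $u:V\to\M$, where $V$ is an irreducible affine $k_0$-variety. Since $\M$ is irreducible, every nonempty open substack has nonempty preimage in $V$. So if $y\in V(k)$ is generic over $k_0$, then $u(y)$ is the image of a generic chamber.

Conversely let $c$ be generic, and let $W$ be the fibre of $u$ over $\pi(c)$, a $k$-scheme of finite type. Since $u$ is open, every nonempty $k_0$-open subset of $V$ has nonempty preimage in $W$. These preimages form a countable family closed under finite intersections, so some irreducible component of $W$ meets them all. As $k$ is uncountable, they have a common $k$-point. Thus $\pi(c)\cong u(y)$ with $y$ generic over $k_0$. All such $y$ are conjugate under $\Aut(k/k_0)$, and (1) follows from Theorem \ref{thm:unif}.

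(2) The preimage in $Z$ of a nonempty $k_0$-open substack is a nonempty open set defined over $L$.

(3) By Proposition \ref{prop:walls} there is a Schubert variety $Y$ which contains a generic chamber and for which all the open sets of Lemma \ref{lem:open} are nonempty. A point of $Y$ generic over $k_0$ lies in all of them, and is a generic chamber by (2). Now apply (1).
\end{proof}

\section{Primitive chambers}\label{sec:prim}

Let $c$ be a chamber. We say that a small field $L$ is \emph{blind} to $c$ if the orbit $\Gamma c$ is not stable under $\Aut(k/L)$. A small subfield of a blind field is blind, and no chamber of $\Gamma c$ is defined over a blind field. We call $c$ \emph{primitive} if each wall of $c$ has a $\Gamma$-translate which is defined over a field blind to $c$. The field may depend on the wall.

\begin{prop}\label{prop:prim}
If $(G,C)$ is not exceptional, then generic chambers are primitive and do not lie in $P$.
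\end{prop}

\begin{proof}
Fix a type of wall. Let $w$ be the wall of this type of some generic chamber, and let $L=k_0\langle w\rangle$. Choose $c\in\Pi(w)$ not defined over $L$. By Lemma \ref{lem:generic} (2), $c$ is generic. Its orbit under $\Aut(k/L)$ is an infinite subset of $\Pi(w)$. On the other hand $\Gamma$ preserves types, so $\Gamma c\cap\Pi(w)=\Gamma_wc$, and this is finite by Lemma \ref{lem:generic} (3). Hence $L$ is blind to $c$.

So one generic chamber satisfies the required condition at its wall of the given type. This condition is invariant under $\Gamma\rtimes\Aut(k/k_0)$, so all generic chambers satisfy it. As the type was arbitrary, they are primitive. Finally $\Gamma_c\subset\Gamma_w$ is finite.
\end{proof}

The next lemma says that adjoining independent parameters preserves blindness. The proof is a standard argument with field automorphisms.

\begin{lem}\label{lem:blind}
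Let $L\subset L'$ and $L\subset M$ be small fields, with $L'$ and $M$ algebraically independent over $L$ and with $c$ defined over $M$. If $L$ is blind to $c$, then so is $L'$.
\end{lem}

\begin{proof}
Suppose that $\Aut(k/L')$ stabilizes $\Gamma c$, and let $\phi\in\Aut(k/L)$. A transcendence basis of $L'$ over $L$ remains algebraically independent over $M$. So there is $\psi\in\Aut(k/M)$ such that $L''=\psi(L')$ is algebraically independent of $M\phi(M)$ over $L$. Since $\psi$ fixes $c$, the group $\Aut(k/L'')$ also stabilizes $\Gamma c$.

As $L$ is algebraically closed, $L''$ is linearly disjoint over $L$ from $M$ and from $\phi(M)$. Hence $\phi|_M$ extends to an automorphism $\phi'$ of $k$ fixing $L''$. Then $\phi c=\phi'c\in\Gamma c$. Since $\phi$ was arbitrary, $L$ is not blind.
\end{proof}

The augmentation of $E_\bullet$ gives a map of complexes $D_\bullet\to C_\bullet(\Gamma\backslash X)$. Let
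\[
\omega_c:D_n\to C_n(\Gamma\backslash X)\to\Z
\]
be the coefficient of the cell $\Gamma c$. Since $X$ has no cells of dimension $n+1$, $\omega_c$ vanishes on boundaries. It also vanishes on $D_L$ whenever $L$ is blind to $c$.

\begin{prop}\label{prop:chain}
Let $c$ be primitive. There is $z\in D_n$ such that $\omega_c(z)=1$ and $\partial z$ is a linear combination of basis elements whose fields are blind to $c$.
\end{prop}

\begin{proof}
Let $\Omega\subset X$ be the bounded subcomplex formed by the chambers of a Schubert variety containing $c$, together with their faces. For a cell $\sigma$ put
\[
R_\sigma=\{\gamma\in\Gamma:\gamma^{-1}\sigma\subset\Omega\}.
\]
This is a closed subvariety of some $\Gamma[m]$, defined over $k_0\langle\sigma\rangle$. We have $R_{\gamma\sigma}=\gamma R_\sigma$, and $R_\sigma\subset R_\tau$ if $\tau$ is a face of $\sigma$. Also $1\in R_\sigma$ for every face $\sigma$ of $c$.

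For a proper face $\sigma$ of $c$, let $K^\sigma_\bullet\subset E_\bullet$ be spanned by those tuples $(\gamma_0,\dots,\gamma_q)$ of elements of $R_\sigma$ for which the field of $[\sigma;\gamma_0,\dots,\gamma_q]$ is blind. This is a subcomplex, and $K^\sigma\subset K^\tau$ if $\tau$ is a face of $\sigma$. We claim that $K^\sigma$ is a resolution of $\Z$.

First, $K_0^\sigma\neq0$. It suffices to see this when $\sigma$ is a wall. Choose $\gamma$ such that $\gamma^{-1}\sigma$ is defined over a blind field $L$. The nonempty $L$-variety $R_{\gamma^{-1}\sigma}$ has an $L$-point $\delta$. Then $\gamma\delta\in R_\sigma$ and $(\gamma\delta)^{-1}\sigma$ is defined over $L$.

Next, take finitely many of the tuples spanning $K^\sigma$. Let $M$ be a small field over which $c$ and all their entries are defined. Let $V$ be an irreducible component of $R_\sigma$, and let $\gamma\in V$ be generic over $M$. Consider one of the tuples $(\gamma_0,\dots,\gamma_q)$, and let $L\subset M$ be the corresponding blind field. The variety $\gamma_0^{-1}V$ is a component of $R_{\gamma_0^{-1}\sigma}$, so it is defined over $L$. Its point $\gamma_0^{-1}\gamma$ is generic over $M$. Therefore $L\langle\gamma_0^{-1}\gamma\rangle$ is algebraically independent of $M$ over $L$, and is blind by Lemma \ref{lem:blind}. This is the field of $[\sigma;\gamma,\gamma_0,\dots,\gamma_q]$. So the cones with vertex $\gamma$ on all the given tuples lie in $K^\sigma$, which proves the claim.

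Now consider the subcomplex
\[
K_\bullet=\bigoplus_{\sigma\subset\partial c}\sigma\otimes K^\sigma_\bullet\ \subset\ C_\bullet(\partial c)\otimes E_\bullet .
\]
Filtering by the dimension of $\sigma$ and using the claim, we see that the inclusion is a quasi-isomorphism. Hence there is a chain $y$ of degree $n$ in $C_\bullet(\partial c)\otimes E_\bullet$ with $\partial c\otimes(1)-\partial y\in K_{n-1}$. Let $z$ be the image of $c\otimes(1)-y$ in $D_n$. Since $y$ involves no chamber, $\omega_c(z)=1$.
\end{proof}

\section{The homology of $G(k[C])$}\label{sec:main}

\textit{Throughout this section $F$ denotes $\Q$ or a field $\Fl$.}

We now prove the two theorems described in the introduction.

\begin{thm}\label{thm:main}
Suppose that $(G,C)$ is not exceptional. Then each of the graded vector spaces
\[
\Ho_\bullet(\Gamma,F),\qquad \Ho_\bullet^\Gamma(X,P;F),\qquad \Ho_\bullet(\Gamma\backslash X,F)
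\]
has dimension $|k|$ in at least one degree $j\leq rs$.
\end{thm}

\begin{thm}\label{thm:group}
Suppose that $(G,C)$ is not of type \textup{(E1)} or \textup{(E2)}. Then for every prime $\ell$ there is $j\leq\max(rs,2)$ such that $\Ho_j(G(k[C]),\Fl)$ has dimension $|k|$.
\end{thm}

Each of the three spaces in Theorem \ref{thm:main} is the homology of a quotient complex $\Phi=(D\otimes F)/J$. Here $J$ is, respectively,
\begin{enumerate}
\item zero;
\item the span of the $[\sigma;\gamma_0,\dots,\gamma_q]$ with $\sigma\subset P$;
\item the span of the basis elements with $q>0$ and of the differences $[\sigma;1]-[\gamma\sigma;1]$.
\end{enumerate}
We treat the three cases together. The group $\Aut(k/k_0)$ acts on $\Phi$. We write $\Phi_L$ for the image of $D_L\otimes F$ in $\Phi$.

\subsection{Specialization}

\begin{lem}\label{lem:spec}
Let $L$ and $L'$ be small fields which are algebraically independent over $k_0$. Let $x\in\Phi_L$ and $x'\in\Phi_{L'}$, and suppose that $x-x'$ is a boundary in $\Phi$. Then there is $x_0\in\Phi_{k_0}$ such that $x-x_0$ is a boundary in $\Phi_L$. If $x'=0$ we may take $x_0=0$.
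\end{lem}

\begin{proof}
Lift $x$ and $x'$ to $D_L\otimes F$ and $D_{L'}\otimes F$, and write $x-x'=\partial y+v$ with $v\in J$. Normalize all basis elements so that $\gamma_0=1$. The equation then expresses finitely many identities among finitely many cells and elements of $\Gamma$, involving products, inverses, faces and the action. We include among these elements those which show that $v\in J$: in case (2) the elements given by Lemma \ref{lem:torus}, and in case (3) the elements $\gamma$ occurring in the differences.

Let $R'\subset L'$ be a finitely generated $k_0$-algebra over which the terms of $x'$ are defined. By independence, $L\otimes_{k_0}R'$ embeds in $k$. Let $R\subset k$ be a finitely generated $L\otimes R'$-algebra over which all the data are defined. In case (2) we also invert in $R$ a nonzero coordinate of $\gamma-1$ for each element $\gamma$ taken from Lemma \ref{lem:torus}.

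The image of $\operatorname{Spec}R$ in $\operatorname{Spec}(L\otimes R')$ contains a dense open set, and the points coming from $k_0$-points of $R'$ are dense. So there is an $L$-algebra homomorphism $\rho:R\to L$ with $\rho(R')\subset k_0$. It preserves all the identities and fixes $x$. Thus $x-\rho(x')=\partial\rho(y)+\rho(v)$ with $\rho(v)\in J$, and we take $x_0=\rho(x')$.
\end{proof}

\begin{cor}\label{cor:rigid}
If $\dim \Ho_j(\Phi)<|k|$, then $\Ho_j(\Phi_L/\Phi_{k_0})=0$ for every small field $L$.
\end{cor}

\begin{proof}
Let $x\in\Phi_L$ have degree $j$, with $\partial x\in\Phi_{k_0}$. By Lemma \ref{lem:spec}, with both fields equal to $k_0$, the chain $\partial x$ is a boundary in $\Phi_{k_0}$. So we may assume that $x$ is a cycle.

Since $k$ has transcendence degree $|k|$ over $k_0$, there is a family of automorphisms $\phi_\lambda\in\Aut(k/k_0)$, indexed by a set of cardinality $|k|$, such that the fields $\phi_\lambda(L)$ are pairwise algebraically independent over $k_0$. As $F$ is countable, $\Ho_j(\Phi)$ has fewer than $|k|$ elements. So $\phi_\lambda x$ and $\phi_\mu x$ are homologous for some $\lambda\neq\mu$. Now apply Lemma \ref{lem:spec} to $x$ and $x'=\phi_\lambda^{-1}\phi_\mu x$.
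\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The complex $\Phi$ has cardinality at most $|k|$. Suppose, for a contradiction, that $\dim\Ho_j(\Phi)<|k|$ for all $j\leq n$. Put $\bar\Phi=\Phi/\Phi_{k_0}$ and $\bar\Phi_L=\Phi_L/\Phi_{k_0}$. By Corollary \ref{cor:rigid}, each $\bar\Phi_L$ is acyclic in degrees at most $n$.

Let $f:D\to\bar\Phi$ be the natural map. We construct homomorphisms $h:D_j\to\bar\Phi_{j+1}$ for $j\leq n$ such that, for every basis element $b$,
\[
f(b)=\partial h(b)+h(\partial b)\qquad\text{and}\qquad h(b)\in\bar\Phi_{L(b)} .
\]
If $h$ has been defined in degrees less than that of $b$, then $f(b)-h(\partial b)$ is a cycle of $\bar\Phi_{L(b)}$. We take $h(b)$ to be any chain of $\bar\Phi_{L(b)}$ with this boundary.

By Proposition \ref{prop:prim} there is a primitive chamber $c$ which does not lie in $P$. The cocycle $\omega_c$ therefore vanishes on $J$ in all three cases. The field $k_0$ is contained in a blind field, so it is blind. Hence $\omega_c$ induces a map $\omega:\bar\Phi_n\to F$ which vanishes on boundaries, and on $\bar\Phi_L$ for every blind $L$.

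Let $z$ be the chain of Proposition \ref{prop:chain}. Then $h(\partial z)$ is a sum of elements of complexes $\bar\Phi_L$ with $L$ blind. Therefore
\[
1=\omega(f(z))=\omega(\partial h(z))+\omega(h(\partial z))=0 .
\]
This contradiction proves the theorem.\qed

\subsection{Proof of Theorem \ref{thm:group}}
By Theorem \ref{thm:main}, only the case (E3) remains. Here Knudson's calculation (\cite{kn99}, \cite[Theorem 4.5.2]{knbook}) shows that $\Ho_1(\mathrm{GL}_2(A)/A^\times,\Z)$ is a direct sum of copies of $k^\times$, one for each pair $\{x,-x\}$ of points of $\bar C$ with $2x\neq0$. Since $A^\times=k^\times$ consists of squares, $\mathrm{GL}_2(A)/A^\times=\Gamma/\{\pm1\}$. Since $-1$ is a commutator in $\SL_2(k)$, this group has the same abelianization as $\Gamma$. So the $\ell$-torsion of $\Ho_1(\Gamma,\Z)$ has dimension $|k|$, and it is a quotient of $\Ho_2(\Gamma,\Fl)$.\qed

\section{Some Examples and Special Cases}\label{sec:ex}

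We first show that the exceptions are necessary. The Friedlander--Milnor conjecture for $k$ and $\ell$ asserts that $\Ho^\bullet_{\mathrm{et}}(BH,\Fl)\cong\Ho^\bullet(H(k),\Fl)$ for every connected reductive $k$-group $H$. In particular it asserts that these groups are finite in each degree.

\begin{prop}\label{prop:sharp}
\begin{enumerate}
\item For a prime field $F$, the homology $\Ho_\bullet(\Gamma\backslash X,F)$ is countable if and only if $(G,C)$ is exceptional.
\item Assume the Friedlander--Milnor conjecture for $k$ and $\ell$. Then $\Ho_\bullet(\Gamma,\Fl)$ is countable if and only if $(G,C)$ is of type \textup{(E1)} or \textup{(E2)}.
\end{enumerate}
\end{prop}

\begin{proof}
In both parts, ``only if'' was proved in section \ref{sec:main}.

In cases (E1) and (E2) there are only countably many orbits of cells. For $s=1$ this follows from Soul\'e's theorem (\cite{sou}), and for $s=2$ from the Birkhoff decomposition (\cite{ab}). In case (E2), every rank two bundle on $\PP^1$ has the form $\mathcal{O}(a)\oplus\mathcal{O}(b)$, and its automorphism group has finitely many orbits on triples of lines in three given fibres. In case (E3) the quotient is a tree (\cite{tak}). This proves (1).

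The group of $k$-points of a unipotent group is $\Fl$-acyclic. So the conjecture implies that every $\Gamma_\sigma$ has finite mod $\ell$ homology in each degree. Now (2) follows from the spectral sequence
\begin{equation}\label{eq:ss}
E^1_{p,q}=\bigoplus_{\sigma\in\Gamma\backslash X,\ \dim\sigma=p}\Ho_q(\Gamma_\sigma,\Fl)\ \Longrightarrow\ \Ho_{p+q}(\Gamma,\Fl).\qedhere
\end{equation}
\end{proof}

Theorem \ref{thm:group} and the universal coefficient theorem give:

\begin{cor}
If $(G,C)$ is not of type \textup{(E1)} or \textup{(E2)}, then some $\Ho_j(G(k[C]),\Z)$ is not the direct sum of a rational vector space and a group of cardinality less than $|k|$.
\end{cor}

When $k=\mathbb{C}$ there is a comparison map
\[
B\,G(\mathbb{C}[C])\to\mathrm{Map}(C,BG(\mathbb{C})),
\]
where the group on the left is discrete and the spaces on the right have their usual topology. For $C=\mathbb{A}^1$, by homotopy invariance, it is a mod $\ell$ homology isomorphism exactly when Milnor's conjecture holds for $G(\mathbb{C})$ and $\ell$. Comparison maps of this kind for rings of $S$-integers were studied by Dwyer and Friedlander (\cite{df}).

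\begin{cor}
If $(G,C)$ is not of type \textup{(E1)} or \textup{(E2)}, then for every prime $\ell$ the comparison map has an uncountable kernel on mod $\ell$ homology.
\end{cor}

\begin{proof}
The curve is homotopy equivalent to a wedge of $b=2g+s-1$ circles. So the mapping space fibres over $BG(\mathbb{C})$ with fibre $G(\mathbb{C})^b$, and its mod $\ell$ homology is finite in each degree.
\end{proof}

\begin{exa}
Let $f\in k[t]$ have exactly $m\geq3$ distinct roots and let $\Gamma=\SL_2(k[t,1/f])$, so that $s=m+1$. The orbit of a $p$-cell is determined by its type, a rank two bundle on $\PP^1$, and lines in $p$ of its fibres. As in the proof of Proposition \ref{prop:sharp}, there are countably many such orbits for $p\leq3$.

Each stabilizer either is isomorphic to $\SL_2(k)$ or has solvable identity component. Groups of the second kind have finite mod $\ell$ homology in each degree. Also $\Ho_q(\SL_2(k),\Fl)=0$ for $1\leq q\leq3$, because $\SL_2(k)$ is perfect, $K_2(k)$ is uniquely divisible and $\Ho_3(\SL_2(k),\Z)$ is divisible (\cite{dus}). By \eqref{eq:ss}, $\Ho_j(\Gamma,\Fl)$ is countable for $j\leq3$.

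Theorem \ref{thm:group} now shows that it has dimension $|k|$ for some $j$ with $4\leq j\leq m+1$. Thus the failure of rigidity cannot be seen in the degrees treated in \cite{hut}, and for $m=3$ it occurs in the next degree.
\end{exa}

\begin{exa}
In rank at least two, one further puncture in the Laurent polynomial ring suffices. For example, $\Ho_j(\SL_3(k[t,t^{-1},(1-t)^{-1}]),\Fl)$ has dimension $|k|$ for some $j\leq6$.
\end{exa}

\begin{rem}\label{rem:fm}
Let $\ell$ be odd and suppose that the Friedlander--Milnor conjecture holds for $\SL_2$ over $k$. Wendt (\cite[Theorem 2]{w18}) shows that it then holds over $\overline{k(t)}$ if and only if the colimit of the groups $\Ho_\bullet^\Gamma(X,P;\Fl)$ over all curves is zero. By Theorem \ref{thm:main}, every term of this colimit has dimension $|k|$, apart from those of the exceptional curves. So the conjecture cannot be proved by showing that cuspidal homology vanishes, in all degrees at once, on a cofinal family of curves. Our argument uses the finite dimension of $X$, and it does not show that any class survives in the colimit.
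\end{rem}

\begin{thebibliography}{99}

\bibitem{ab} P. Abramenko and K. S. Brown, \emph{Buildings: Theory and Applications}, Grad. Texts in Math. 248, Springer, 2008.

\bibitem{ds} V. G. Drinfeld and C. Simpson, $B$-structures on $G$-bundles and local triviality, \emph{Math. Res. Lett.} 2 (1995), 823--829.

\bibitem{dus} J. L. Dupont and C.-H. Sah, Scissors congruences II, \emph{J. Pure Appl. Algebra} 25 (1982), 159--195.

\bibitem{df} W. G. Dwyer and E. M. Friedlander, Conjectural calculations of general linear group homology, \emph{Contemp. Math.} 55 (1986), 135--147.

\bibitem{fm} E. M. Friedlander and G. Mislin, Cohomology of classifying spaces of complex Lie groups and related discrete groups, \emph{Comment. Math. Helv.} 59 (1984), 347--361.

\bibitem{har} G. Harder, Die Kohomologie $S$-arithmetischer Gruppen \"uber Funktionenk\"orpern, \emph{Invent. Math.} 42 (1977), 135--175.

\bibitem{hei} J. Heinloth, Uniformization of $\mathcal{G}$-bundles, \emph{Math. Ann.} 347 (2010), 499--528.

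\bibitem{hut} K. Hutchinson, Low-dimensional homology of $\SL_2(k[t,t^{-1}])$, arXiv:1404.5896.

\bibitem{kn96} K. P. Knudson, The homology of $\SL_2(F[t,t^{-1}])$, \emph{J. Algebra} 180 (1996), 87--101.

\bibitem{kn97} K. P. Knudson, The homology of special linear groups over polynomial rings, \emph{Ann. Sci. \'Ecole Norm. Sup.} 30 (1997), 385--416.

\bibitem{kn99} K. P. Knudson, Integral homology of $\mathrm{PGL}_2$ over elliptic curves, arXiv:math/9801097.

\bibitem{knbook} K. P. Knudson, \emph{Homology of Linear Groups}, Progr. Math. 193, Birkh\"auser, 2001.

\bibitem{ls} Y. Laszlo and C. Sorger, The line bundles on the moduli of parabolic $G$-bundles over curves and their sections, \emph{Ann. Sci. \'Ecole Norm. Sup.} 30 (1997), 499--525.

\bibitem{mil} J. Milnor, On the homology of Lie groups made discrete, \emph{Comment. Math. Helv.} 58 (1983), 72--85.

\bibitem{pr} G. Pappas and M. Rapoport, Twisted loop groups and their affine flag varieties, \emph{Adv. Math.} 219 (2008), 118--198.

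\bibitem{serre} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{sou} C. Soul\'e, Chevalley groups over polynomial rings, in \emph{Homological Group Theory}, London Math. Soc. Lecture Note Ser. 36 (1979), 359--367.

\bibitem{sus83} A. A. Suslin, On the $K$-theory of algebraically closed fields, \emph{Invent. Math.} 73 (1983), 241--245.

\bibitem{sus84} A. A. Suslin, On the $K$-theory of local fields, \emph{J. Pure Appl. Algebra} 34 (1984), 301--318.

\bibitem{tak} S. Takahashi, The fundamental domain of the tree of $\mathrm{GL}(2)$ over the function field of an elliptic curve, \emph{Duke Math. J.} 72 (1993), 85--97.

\bibitem{w14} M. Wendt, On homology of linear groups over $k[t]$, arXiv:1011.5110.

\bibitem{w18} M. Wendt, Homology of $\SL_2$ over function fields I: parabolic subcomplexes, arXiv:1404.5825.

\bibitem{w15} M. Wendt, Homology of $\mathrm{GL}_3$ of function rings of elliptic curves, arXiv:1501.02613.

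\end{thebibliography}

\end{document}
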